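# Synchronization of nearly-identical dynamical systems: Removal of the size instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Star and ring networks of identical oscillators often cannot synchronize beyond a critical size $N_c$. Parameter mismatch has been found to raise $N_c$ by about ten percent in a star and to leave it unchanged in a ring. We prove that mismatch can make the critical size infinite in both networks. For generic limit-cycle oscillators near the long-wave threshold, a detuning of the central node of order $N_c^{-3}$ synchronizes stars of every size, and we find the sharp constant at weak coupling. A zero-mean pattern of order $N_c^{-6}$ synchronizes every ring whose size is a multiple of four. For a star of chaotic Rössler systems, under a no-bubbling assumption, we locate the parameter value of the central node at which the size limit disappears.

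## I. Introduction

Many systems, from laser arrays to neural tissue, work only when their oscillating parts keep in step. For identical parts, the stability of synchronization is decided by the master stability function (MSF) of Pecora and Carroll [1]. The MSF is often negative only on a bounded interval $(\alpha_h,\alpha_l)$ of the negative axis. A network can then be synchronized only if the ratio of its extreme nonzero coupling eigenvalues is below $\alpha_h/\alpha_l$ [2]. Large stars and rings violate this condition. This is the size instability [3].

Real oscillators are not identical, and the MSF was extended to small mismatches in Refs. [4,5]. The work closest to ours is that of Acharyya and Amritkar [6]. Using first-order perturbation theory and simulations, they found that a 5% increase in the frequency of the central node raises the critical size of a Rössler star from 32 to 35. For a ring their first-order correction vanishes, and they concluded that mismatch has no significant effect.

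It has since become clear that heterogeneity can stabilize synchronization of both periodic [7,8] and chaotic [9] oscillators. Ref. [10] gives general conditions for this in a given network. In stars, a detuned hub can lower the coupling threshold [11] and control the synchronization of the leaves [12,13]. Ref. [14] shows that periodic heterogeneity suppresses parametric instabilities of driven media, and Ref. [15] addresses the size limit by replacing each node with a pair of oscillators. We know of no earlier proof that a small mismatch, independent of the number of nodes, removes the size instability.

In this paper we give such a proof for limit-cycle oscillators with $|\alpha_l|$ small. A mismatch of order $|\alpha_l|^3$ suffices for the star (Theorem 1) and for the ring (Theorem 2). The mismatch produces phase lags much larger than itself, and these lags change the stability. A linearization about one common trajectory, as in Refs. [6,9], does not contain this effect. We then return to the chaotic Rössler star of Ref. [6] and show which parameter removes its size limit (Theorem 3).

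The reduced equations of Sec. II are a network form of Kuramoto's phase equation [16] and an instance of higher-order phase reduction [13,17,18]. We derive them in full because we need error terms that are uniform in the network size. The argument for the Rössler star uses the ideas of conditional stability [19] and of slaving under strong coupling [20].

## II. Stability of synchronization of nearly identical oscillators

### A. Master stability function near the long-wave threshold

Consider the network

$$\dot x^i=f(x^i,r_i)+\varepsilon\sum_j g_{ij}h(x^j),\qquad x^i\in\mathbb R^m .\tag{1}$$

Here $r_i$ is the mismatch of node $i$, $g_{ij}=1$ for neighbours, and $\sum_j g_{ij}=0$. The coupling function $h$ is given. As in Ref. [6], the constant $\varepsilon>0$ may be chosen for each network. The functions $f$ and $h$ are $C^\infty$ and depend smoothly on one more parameter $\mu$, common to all nodes. At $r=0$ an isolated node has a hyperbolic attracting limit cycle $\Gamma(\omega t)$, where $\Gamma$ has period $2\pi$.

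For $2\pi$-periodic functions of $\tau$, let $\langle y,x\rangle$ be the average of $y\cdot x$, and put

$$L=-\omega\partial_\tau+D_xf(\Gamma,0),\qquad B=Dh(\Gamma).$$

The kernel of $L$ is spanned by $\Gamma'$. Its range is $\{y:\langle Z,y\rangle=0\}$, where the phase response $Z$ is normalized by $\langle Z,\Gamma'\rangle=1$. Define

$$\omega_r=\langle Z,\partial_rf(\Gamma,0)\rangle,\qquad H(\phi)=\langle Z,h(\Gamma(\cdot+\phi))-h(\Gamma)\rangle .$$

To first order, $\omega_r r_i$ is the frequency shift of node $i$. We take the family to be parametrized so that

$$H'(0)=\langle Z,B\Gamma'\rangle=-\mu .$$

Thus $\mu=0$ is the long-wave (Benjamin–Feir) threshold. Let $V$ solve $LV=-B\Gamma'-\mu\Gamma'$ with $\langle Z,V\rangle=0$, and set

$$\kappa=-\langle Z,BV\rangle,\qquad \beta=\tfrac12H''(0).$$

From now on $\kappa,\beta,\omega_r$ denote the values at $\mu=0$. Our standing assumption for limit cycles is

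$$\kappa>0,\qquad\beta\neq0,\qquad\omega_r\ne0.\tag{2}$$

The Floquet exponents of the master stability equation $\dot\xi=[D_xf+\alpha Dh]\xi$ are the eigenvalues of $L+\alpha B$. Perturbing the eigenvector $\Gamma'$ to $\Gamma'+\alpha V+\dots$ gives the MSF near $\alpha=0$,

$$\lambda(\alpha)=-\mu\alpha-\kappa\alpha^2+O(|\alpha|^3+|\mu|\alpha^2).\tag{3}$$

For small $\mu>0$ it is positive on $(\alpha_l,0)$ and negative just below $\alpha_l=-\mu/\kappa+O(\mu^2)$. So $\kappa>0$ says that the stable interval approaches the origin as $\mu\to0$. The other two conditions in (2) are generic.

As an example, take the Stuart–Landau oscillator with $A\in\mathbb C$,

$$f=[1+i(2+r)]A-[1+i(1-\mu)]|A|^2A,\qquad h=(-1+i)A.\tag{4}$$

Here $\Gamma=e^{i\tau}$. In the rotating frame the master stability equation has constant coefficients, with characteristic equation

$$\lambda^2+2(1+\alpha)\lambda+2\alpha(\alpha+\mu)=0 .$$

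Hence $\alpha_l=-\mu$, $\alpha_h=-1$ and $\kappa=1$. The asymptotic phase is $\arg A-(1-\mu)\ln|A|$, which gives $H(\phi)=-\mu\sin\phi-(2-\mu)(1-\cos\phi)$. Thus $\beta=-1$ and $\omega_r=1$, and (2) holds.

### B. Locked states

A *locked state* is a solution $x^i=Y_i(\Omega t)$ with each $Y_i$ of period $2\pi$ and close to $\Gamma$ in $C^2$, and with $s=\Omega-\omega$ small. Its distance from complete synchrony is $\max_i\|Y_i-\Gamma\|_{C^2}+|s|$. We call it *stable* if all Floquet multipliers except the trivial one lie inside the unit circle. It is then orbitally exponentially stable.

Our networks consist of a fixed number $d$ of classes of nodes that move together. Let $w_{ij}$ be the total coupling that a node of class $i$ receives from class $j$, and put $(\mathcal G\varphi)_i=\sum_jw_{ij}(\varphi_j-\varphi_i)$. A locked state solves

$$-(\omega+s)Y_i'+f(Y_i,r_i)+\sum_jw_{ij}[h(Y_j)-h(Y_i)]=0.\tag{5}$$

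Let $\Gamma_i,Z_i,L_i$ denote $\Gamma,Z,L$ with $\tau$ shifted by $\varphi_i$. By the implicit function theorem, each $Y_i$ near $\Gamma$ has a unique representation

$$Y_i=\Gamma_i+W_i,\qquad\langle Z_i,W_i\rangle=0,$$

with $\varphi_i$ small.

We prescribe $(\mu,w,\varphi,s)$ and solve (5) for $(W,r)$. At the origin, the linearization in each class is $(W,r)\mapsto LW+r\,\partial_rf$. Since $\omega_r\neq0$, this is an isomorphism from $\{W\in C^2:\langle Z,W\rangle=0\}\times\mathbb R$ onto $C^1$. Hence there is a unique small solution, and it is smooth in $(\mu,w,\varphi,s)$.

Let $\sigma$ be a small upper bound for $|\mu|$, $|w|$, $|\varphi|$ and $|s|^{1/3}$. The left side of (5) is $O(\sigma^2)$ at $(W,r)=0$, so $(W,r)=O(\sigma^2)$. Equation (5) then reads

$$L_iW_i+r_i\partial_rf(\Gamma_i,0)-s\Gamma_i'+\sum_jw_{ij}[h(\Gamma_j)-h(\Gamma_i)]+B(\mathcal GW)_i=O(\sigma^4).\tag{6}$$

To lowest order, $LW_i+r_i\partial_rf=-(\mathcal G\varphi)_iB\Gamma'+O(\sigma^3)$. Therefore $W_i=(\mathcal G\varphi)_iV+O(\sigma^3)$ and $r_i=O(\sigma^3)$. Pairing (6) with $Z_i$ gives

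$$\omega_rr_i=s+\mu(\mathcal G\varphi)_i+\kappa(\mathcal G^2\varphi)_i-\beta\sum_jw_{ij}(\varphi_j-\varphi_i)^2+O(\sigma^4).\tag{7}$$

### C. Floquet exponents of locked states

Perturbations need not respect the classes. In our networks the full variational equation splits into blocks of the form

$$\dot\xi_i=D_xf(Y_i,r_i)\xi_i+\sum_j\tilde{\mathcal G}_{ij}Dh(Y_j)\xi_j,\qquad(\tilde{\mathcal G}\psi)_i=\sum_j(\tilde w_{ij}\psi_j-w_{ij}\psi_i).\tag{8}$$

The complex $d\times d$ matrix $\tilde w$ labels the block, and we take $|\tilde w|\le\sigma$. Let $\mathcal L$ be $-\Omega\partial_\tau$ plus the operator on the right side of (8).

We seek a $d\times d$ matrix $M$ and a linear map $\mathcal E$ from $\mathbb C^d$ to periodic $C^1$ functions such that

$$\mathcal L\mathcal E=\mathcal EM,\qquad(\mathcal E\psi)_i=\psi_iY_i'+\zeta_i(\psi),\qquad\langle Z_i,\zeta_i\rangle=0.\tag{9}$$

At the origin $(\zeta,M)=0$ is a solution, and the linearization $(\zeta,M)\mapsto L\zeta_i-(M\psi)_i\Gamma'$ is invertible. So (9) has a unique small solution. It is smooth in $(\mu,w,\tilde w,\varphi,s)$ and is $O(\sigma)$.

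The functions $\mathcal E(\Omega t)e^{Mt}\psi$ form a $d$-dimensional space of solutions of (8). At the origin, exactly $d$ multipliers equal one and the rest are inside the unit circle. Hence, for small $\sigma$, the eigenvalues of $M$ are the only exponents that can cause instability.

Differentiating (5) gives the exact identity

$$[\mathcal L(\psi Y')]_i=\sum_j(\tilde w_{ij}\psi_j-w_{ij}\psi_i)\,h(Y_j)' .$$

Equation (9) therefore becomes

$$\sum_j(\tilde w_{ij}\psi_j-w_{ij}\psi_i)h(\Gamma_j)'+L_i\zeta_i+B(\tilde{\mathcal G}\zeta)_i=(M\psi)_i\Gamma_i'+\zeta_i(M\psi)+O(\sigma^3).$$

To lowest order, $\zeta_i=(\tilde{\mathcal G}\psi)_iV+O(\sigma^2)$. We pair with $Z_i$ and use $\langle Z_i,h(\Gamma_j)'\rangle=H'(\varphi_j-\varphi_i)$ to obtain

$$(M\psi)_i=-\mu(\tilde{\mathcal G}\psi)_i-\kappa(\tilde{\mathcal G}^2\psi)_i+2\beta\sum_j(\varphi_j-\varphi_i)(\tilde w_{ij}\psi_j-w_{ij}\psi_i)+O(\sigma^3).\tag{10}$$

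The first two terms reproduce the MSF (3). The third is due to the phase lags. It has the same order $\sigma^2$ as the others, although by (7) the mismatch that creates it is only $O(\sigma^3)$. The constants in (7) and (10) depend on $d$, but not on the number of nodes.

## III. Size-instability

Suppose that for $\alpha<0$ the MSF is negative exactly on $(\alpha_h,\alpha_l)$, with $\alpha_h$ bounded as $\mu\to0$, as in example (4). The eigenvalue ratio is $N$ for a star and $\sin^{-2}(\pi/N)$ for an even ring. For identical oscillators the critical sizes are then

$$N_c^{\rm star}\simeq\frac{\kappa|\alpha_h|}{\mu},\qquad N_c^{\rm ring}\simeq\pi\sqrt{\frac{\kappa|\alpha_h|}{\mu}} .\tag{11}$$

Beyond these sizes no $\varepsilon>0$ gives stable complete synchronization. We use this supposition only for comparison. Theorems 1 and 2 need only (2).

### A. Star network

We give the hub a mismatch $r_0$ and leave the $N-1$ leaves at $r=0$. There are two classes, with $w_{01}=(N-1)\varepsilon$ and $w_{10}=\varepsilon$. Put

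$$k=N\varepsilon,\qquad\vartheta=1-2/N,\qquad\varphi_0=\phi,\qquad\varphi_1=0 .$$

Then $w_{01}=k(1+\vartheta)/2$ and $w_{10}=k(1-\vartheta)/2$. We treat $\vartheta$ as a continuous parameter in the compact interval $[1/3,1]$, which covers all $N\geq3$. By (7), the condition $r_1=0$ determines $s$ smoothly, with $s=O(\sigma^3)$ for $\sigma=\mu+k+|\phi|$.

Perturbations that are equal on all leaves form the block $\tilde w=w$. One eigenvalue of $M$ is zero by time translation, and the other is $\Lambda_h=\operatorname{tr}M$. Perturbations that vanish on the hub and sum to zero on the leaves give $N-2$ copies of the leaf equation of the block $\tilde w=0$. For that block $M$ is diagonal, and the relevant exponent is $\Lambda_l=M_{11}$. These two types span all perturbations.

The smooth functions $r_0,\Lambda_h,\Lambda_l$ have exact zeros:

- $r_0=0$ if $k=0$ or $\phi=0$, since all nodes then lie on the free cycle.
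- $\Lambda_h=0$ if $k=0$, since the classes are then uncoupled.
- $\Lambda_l=0$ if $w_{10}=0$, since a leaf is then autonomous.

Hence $r_0/(k\phi)$, $\Lambda_h/k$ and $\Lambda_l/\varepsilon$ are smooth, also at $\vartheta=1$. Their linear Taylor terms are read off from (7) and (10):

$$\omega_rr_0=k\phi\,[\kappa k-\mu-\vartheta\beta\phi+O(\sigma^2)],\tag{12}$$

$$\Lambda_h=k\,[\mu-\kappa k+2\vartheta\beta\phi+O(\sigma^2)],\tag{13}$$

$$\Lambda_l=\varepsilon\,[\mu-\kappa\varepsilon-2\beta\phi+O(\sigma^2)].\tag{14}$$

The errors are uniform in $N$. Equation (14) shows the mechanism. Without a lag the leaves need $\kappa\varepsilon\gtrsim\mu$, and this overloads the hub when $N$ is large. With a lag $2\beta\phi\gtrsim\mu$ they are stable at arbitrarily weak coupling.

We measure the mismatch by

$$D=2\kappa\beta\,\omega_rr_0/\mu^3,\tag{15}$$

and write $\kappa k=\mu u$ and $2\beta\phi=\mu v$. For bounded $u$ and $v$, Eq. (12) becomes $D=D_0+O(\mu)$, where

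$$D_0=uv\,(u-1-\vartheta v/2).$$

*The case $D>1$.* Fix $v>1$ with $v^2(1+v)/2<D$. At $u=1+\vartheta v$ we have

$$D_0=\vartheta v^2(1+\vartheta v)/2\le v^2(1+v)/2,$$

while $D_0\to\infty$ as $u\to\infty$. So there are $\eta>0$ and $U>1+v+\eta$, independent of $\vartheta$, such that $D_0<D-\eta$ at $u=1+\vartheta v+\eta$ and $D_0>D+\eta$ at $u=U$. For small $\mu$, the intermediate value theorem gives an exact solution $u$ of (12) between these values. At this solution

$$\Lambda_h\le k\mu[-\eta+O(\mu)]<0,\qquad\Lambda_l\le\varepsilon\mu[1-v+O(\mu)]<0 .$$

*The case $D<1$.* Suppose that a stable locked state has $\sigma\le\sigma_0$ and $N\geq1/\mu$. Write $o(1)$ for terms that tend to zero with $\sigma_0$, uniformly in $N$. Then $\varepsilon\le\sigma_0\mu$ and $\vartheta=1-o(1)$. Put $y=2\beta\phi$.

At $\phi=0$ we have $\Lambda_l/\varepsilon=\lambda(-\varepsilon)/\varepsilon=\mu(1+o(1))$. The $\phi$-derivative of $\Lambda_l/\varepsilon$ is $-2\beta+o(1)$. So $\Lambda_l<0$ forces

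$$y\geq\mu(1-o(1)).$$

In particular $\sigma=O(k+y)$, and $\Lambda_h<0$ forces

$$\kappa k\geq(\mu+y)(1-o(1))\geq2\mu(1-o(1)).$$

Now $\sigma=O(k)$, so the bracket in (12) equals $\kappa k(1+o(1))-\mu-\vartheta y/2$. This is at least $y(\tfrac12-o(1))$. Since $D\mu^3$ is the product of $\kappa k$, $y$ and this bracket, we get $D\geq1-o(1)$. This is a contradiction for small $\sigma_0$. We have proved the following.

**Theorem 1.** *Assume (2), and give the hub of a star the mismatch $r_0=D\mu^3/(2\kappa\beta\omega_r)$, with $D$ fixed.*

*(a) If $D>1$, there are $\mu_0,C>0$ with the following property. For $0<\mu<\mu_0$ and every $N\geq3$, some coupling $0<\varepsilon\le C\mu/N$ gives a stable locked state. Its leaves coincide, and it lies within $C\mu$ of complete synchrony.*

*(b) If $D<1$, there is $\sigma_1>0$ with the following property. For $0<\mu<\sigma_1$, $N\geq1/\mu$ and $0<N\varepsilon<\sigma_1$, no locked state with coinciding leaves within $\sigma_1$ of complete synchrony is stable.*

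By (11), the mismatch is of order $(N_c^{\rm star})^{-3}$. In example (4), identical oscillators synchronize only for $N<1/\mu$. Lowering the hub frequency by $D\mu^3/2$, with any fixed $D>1$ and $\mu$ small, allows every $N$. Lowering all the frequencies together has no effect in this example, so the gain is due to the heterogeneity itself.

### B. Ring network

Let $N$ be a multiple of four, and choose

$$\omega_rr_j=\frac{2q\kappa^2\varepsilon^3}{\beta}\cos\frac{\pi j}{2},\tag{16}$$

where $q$ is a constant. The pattern has zero mean, so the first-order mismatch parameter computed in Ref. [6] vanishes. There are four classes $j\in\mathbb Z_4$, with $w_{j,j\pm1}=\varepsilon$.

*Existence.* Let $\Delta$ be the second difference, and scale

$$\mu=\kappa\varepsilon\hat\mu,\qquad\varphi=\frac{\kappa\varepsilon}{2\beta}\hat\varphi,\qquad s=\frac{\kappa^2\varepsilon^3}{2\beta}\hat s,\qquad\sum_j\hat\varphi_j=0 .$$

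Equation (7) becomes

$$\hat s+\hat\mu\Delta\hat\varphi_j+\Delta^2\hat\varphi_j-\tfrac12\sum_\pm(\hat\varphi_{j\pm1}-\hat\varphi_j)^2+O(\varepsilon)=4q\cos\frac{\pi j}2 ,\tag{17}$$

and the left side is smooth up to $\varepsilon=0$. At $\varepsilon=\hat\mu=0$ it has the exact solution $\hat\varphi_j=q\cos(\pi j/2)$, $\hat s=q^2$. The linearization there is $(\psi,\delta\hat s)\mapsto\delta\hat s-K\psi$, where

$$(K\psi)_j=-\Delta^2\psi_j+\sum_\pm(\hat\varphi_{j\pm1}-\hat\varphi_j)(\psi_{j\pm1}-\psi_j).$$

By Eq. (18) below, the eigenvalues of $K$ on sequences of period four are $0,-4,-4,-16$ for every $q$. The null vector is constant, so the linearization is invertible. The implicit function theorem gives a locked state for all small $\varepsilon$ and $\hat\mu$, uniformly for bounded $q$. At $q=0$ it is the completely synchronized state, so we are following that state as the mismatch is turned on.

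*Stability in the limit.* Perturbations of the whole ring decompose into Bloch waves, equal to $e^{ipj}$ times a sequence of period four. Here $p$ is a multiple of $2\pi/N$ in $(-\pi/4,\pi/4]$. Each $p$ gives a block (8) with $\tilde w_{j,j\pm1}=\varepsilon e^{\pm ip}$. We treat all $p\in[-\pi/4,\pi/4]$ at once, which removes $N$ from the problem.

By (10), $M/(\kappa\varepsilon^2)$ is smooth in $(\varepsilon,\hat\mu,p)$ up to $\varepsilon=0$. At $\varepsilon=\hat\mu=0$ it equals the Bloch matrix of $K$,

$$K(p)=\begin{pmatrix}2q-6&Qz&-c_p&Q\bar z\\P\bar z&-6&Qz&-c_p\\-c_p&P\bar z&-2q-6&Pz\\Pz&-c_p&Q\bar z&-6\end{pmatrix},$$

where $z=e^{ip}$, $c_p=2\cos2p$, $P=4+q$ and $Q=4-q$. With $y=\Lambda+6$, expansion of the determinant gives

$$\det(\Lambda-K(p))=y^4-(64+2c_p^2)y^2+64c_p^2y+c_p^4-64c_p^2+(PQ)^2(4-c_p^2).$$

In terms of $S=4\sin^22p\in[0,4]$ and $E=q^2(q^2-32)$, this is

$$\Lambda^4+24\Lambda^3+(144+2S)\Lambda^2+(256-40S)\Lambda+S(S+E).\tag{18}$$

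At $p=0$ it factors as $\Lambda(\Lambda+4)^2(\Lambda+16)$. The root through zero is

$$\Lambda(p)=-Ep^2/16+O(p^4).\tag{19}$$

Thus the pattern creates a positive phase diffusion at long wavelengths when $q^2>32$.

Now take $32<q^2<36$, so that $0<E<144$. For $0<S\le4$ all coefficients of (18) are positive. For a quartic $\Lambda^4+a_1\Lambda^3+\dots+a_4$, the remaining Routh–Hurwitz condition is $a_3(a_1a_2-a_3)-a_1^2a_4>0$. Here it reads

$$(256-40S)(3200+88S)-576\,S(S+E)>0 .$$

The left side decreases on $[0,4]$ and equals $2304(144-E)>0$ at $S=4$. Hence all four roots have negative real part for $0<|p|\le\pi/4$.

*Persistence, uniformly in $N$.* For small $(\varepsilon,\hat\mu,p)$, the matrix $M/(\kappa\varepsilon^2)$ has three eigenvalues near $-4,-4,-16$. It also has one simple eigenvalue $\Lambda$ near zero, which is smooth in these variables.

Time translation gives $\Lambda=0$ exactly at $p=0$. Replacing $p$ by $-p$ conjugates the block, so $\operatorname{Re}\Lambda$ is even in $p$. By (19) and continuity, there is $p_0>0$ such that $\partial_p^2\operatorname{Re}\Lambda\le-E/16$ for $|p|\le p_0$ and all small $\varepsilon,\hat\mu$. Therefore

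$$\operatorname{Re}\Lambda\le-Ep^2/32\qquad(|p|\le p_0).$$

On the compact set $p_0\le|p|\le\pi/4$, stability persists by continuity. We have proved the following.

**Theorem 2.** *Assume (2), and fix $q$ with $32<q^2<36$. There are $\varepsilon_0,c_0,C>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $0\le\mu\le c_0\varepsilon$. Then for every $N$ divisible by four, the ring with the mismatch (16) has a stable locked state within $C\varepsilon$ of complete synchrony.*

With $\varepsilon=\mu/c_0$ the mismatch is $O(\mu^3)$, which by (11) is of order $(N_c^{\rm ring})^{-6}$. The same coupling and the same mismatch work for all these sizes. The vanishing of the first-order correction in a ring therefore does not imply that mismatch has little effect on the critical size.

### C. Star network of chaotic Rössler systems

We now take the model of Ref. [6]. The leaves $X_j=(x_j,y_j,z_j)$, $j=1,\dots,N-1$, obey

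$$\dot X_j=F(X_j)+\varepsilon(x_0-x_j)\mathbf e,\qquad F=\big(-\omega y-z,\ \omega x+ay,\ b+z(x-c)\big),$$

with $\mathbf e=(1,0,0)^T$ and $b>0$. The hub has parameters $\omega_0$ and $a_0$:

$$\dot x_0=-\omega_0y_0-z_0+\varepsilon\sum_j(x_j-x_0),\qquad\dot y_0=\omega_0x_0+a_0y_0,\qquad\dot z_0=b+z_0(x_0-c).$$

Chaotic leaves need a finite coupling, so $\varepsilon$ is now fixed. We use the following assumption.

**(C)** The isolated leaf has a compact, invariant, asymptotically stable set $\mathcal A\subset\{z>0\}$. The master stability equation $\dot\xi=[DF-\varepsilon\mathbf e\mathbf e^T]\xi$ decays exponentially, uniformly over the trajectories in $\mathcal A$.

This is negativity of the MSF at the single point $\alpha=-\varepsilon$, in the uniform form that excludes bubbling [21]. It involves neither $N$ nor the hub. We do not verify it for particular parameter values.

Let a bar denote the mean over the leaves, and put $\chi=x_0-\bar x$. Then

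$$\dot\chi=-N\varepsilon\chi-\omega_0y_0-z_0+\omega\bar y+\bar z.\tag{20}$$

Below, $C$ and $\gamma$ denote positive constants independent of $N$.

*The case $a_0<0$.* On $\mathcal A$ we have $x-c=\dot z/z-b/z$, and hence

$$\exp\int_{t_1}^{t_2}(x-c)\,dt\le\frac{z_{\max}}{z_{\min}}\,e^{-b(t_2-t_1)/z_{\max}} .$$

So there is a time $T$ over which both the master stability equation and the equation $\dot\zeta=(x-c)\zeta$ contract by a factor of at least four, along every trajectory in $\mathcal A$.

A compact asymptotically stable set is also stable under small persistent forcing (Malkin's theorem on total stability). Thus, for small $\rho_1$, any curve $X(t)$ that starts within $\rho_1$ of $\mathcal A$ and satisfies $|\dot X-F(X)|\le\rho_1$ stays as close to $\mathcal A$ as we wish. On each interval of length $T$ it is then close to a trajectory in $\mathcal A$. Both linear equations along $X(t)$ therefore contract by a factor of at least two over time $T$, even if their coefficients are changed by up to $\rho_1$. In particular they decay uniformly exponentially.

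Let $\delta=\max_j|X_j-X_1|$, and let $\rho_2$ be a sufficiently small multiple of $\rho_1$. As long as $\delta\le\rho_2$ and $|\chi|\le\rho_2$, the previous paragraph applies to $X=X_1$, with these consequences:

1. Each $X_j-X_1$ solves a perturbed master stability equation, so $\delta(t)\le Ce^{-\gamma t}\delta(0)$.
2. The variable $x_0$ is bounded, and so $y_0$ is bounded because $a_0<0$.
3. The variable $z_0$ solves the perturbed second linear equation with the constant source $b$, so it is bounded.
4. Equation (20) then gives $|\chi(t)|\le|\chi(0)|e^{-N\varepsilon t}+C/N$.

If $\delta(0)$ and $|\chi(0)|$ are small and $N$ is large, items 1 and 4 keep both quantities below $\rho_2/2$. The bounds therefore hold for all time.

With the leaves regarded as a drive, the variational equations of the hub are

$$\dot\xi_x=-(N-1)\varepsilon\xi_x-\omega_0\xi_y-\xi_z,\qquad\dot\xi_y=a_0\xi_y+\omega_0\xi_x,\qquad\dot\xi_z=(x_0-c)\xi_z+z_0\xi_x .$$

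Use the norm $\sup e^{\gamma't}|\cdot|$ on any interval $[0,t_1]$, with $0<\gamma'<\min(\gamma,|a_0|)$. Variation of constants gives

$$\|\xi_y\|+\|\xi_z\|\le C(|\xi(0)|+\|\xi_x\|),\qquad\|\xi_x\|\le|\xi(0)|+\frac CN(\|\xi_y\|+\|\xi_z\|).$$

For large $N$ these imply $|\xi(t)|\le Ce^{-\gamma't}|\xi(0)|$. So the conditional Lyapunov exponents of the hub are negative, which is the usual criterion for generalized synchronization [22].

*The case $a_0>0$.* Take two solutions that differ initially only in $y_0$, and suppose that all their coordinates are bounded by $R$ for all $t\geq0$. Denote differences between them by a tilde. Equation (20) gives $|\tilde\chi|\le C/N$. Inserting $x_0=\bar x+\chi$ in the leaf equations and applying Gronwall's inequality gives

$$\max_j|\tilde X_j(t)|+|\tilde x_0(t)|\le Ce^{Ct}/N .$$

The equation for $y_0$ then yields

$$|\tilde y_0(0)|=\Big|e^{-a_0t}\tilde y_0(t)-\omega_0\int_0^te^{-a_0t'}\tilde x_0(t')\,dt'\Big|\le2Re^{-a_0t}+Ce^{Ct}/N .$$

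Choosing $t=\ln N/(C+a_0)$ gives a bound $O(N^{-\gamma})$, with $\gamma=a_0/(C+a_0)$. We have proved the following.

**Theorem 3.** *Fix $\varepsilon>0$, $\omega_0$, $a_0$ and $R>0$.*

*(a) Let $a_0<0$, assume (C), and let $\mathcal U$ be a neighbourhood of $\mathcal A$. There are $\rho,\gamma,C,N_0>0$ such that the following holds for all $N\geq N_0$. Suppose that initially the leaves lie within $\rho$ of one point of $\mathcal A$, that $|x_0-x_1|\le\rho$, and that $|y_0|,|z_0|\le R$. Then all coordinates remain bounded by $C$, the leaves remain in $\mathcal U$, and*

$$|X_j-X_1|\le Ce^{-\gamma t},\qquad|x_0-x_1|\le C(e^{-\gamma t}+1/N).$$

*The conditional Lyapunov exponents of the hub are negative.*

*(b) Let $a_0>0$, and fix all initial values except $y_0(0)$. The values of $y_0(0)$ for which all coordinates stay bounded by $R$ form a set of diameter at most $CN^{-\gamma}$. In particular the conclusion of (a) fails, whatever the value of $\omega_0$.*

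Thus no fixed hub frequency, the parameter used in Ref. [6], gives synchronization with a basin whose width is independent of $N$ while $a_0>0$. Changing the sign of $a_0$ does. The leaves then follow the free Rössler equation up to a forcing that is asymptotically $O(1/N)$. For the value $a=0.2$ of Ref. [6], this requires changing one parameter of one node by just over $0.2$. Unlike the mismatch in Theorems 1 and 2, this is not asymptotically small.

## IV. Conclusion

We have shown that parameter mismatch can remove the size instability in both star and ring networks. For limit-cycle oscillators near the long-wave threshold, a mismatch of order $\mu^3$ produces phase lags of order $\mu$, and these stabilize arbitrarily large networks. In the weakly coupled star, the threshold detuning of the hub is asymptotically $\mu^3/(2\kappa\beta)$. In the ring, a zero-mean pattern of period four suffices. In the Rössler star, under assumption (C), the size limit disappears when the hub parameter $a_0$ becomes negative.

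Theorems 1 and 2 are local stability results for small $\mu$, and the slowest relaxation rate tends to zero as $N$ grows. The comparison (11) refers to complete synchronization. Identical oscillators may have other stable states, analogous to the cellular states of the Kuramoto–Sivashinsky equation [23]. We have not determined the smallest mismatch that works for a ring, and we have not treated rings of other sizes or rings of chaotic oscillators.
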